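# Rank-Constrained Precoding for Physical Layer Multicasting: Worst-Case Loss and Approximation Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** A base station sends a common message to $K$ users, each with $N$ antennas, through a linear precoder with $d$ streams. We ask how much rate the limit on streams can cost, and how close an efficient algorithm can come to the best $d$-stream precoder. Both answers are given by one explicit quantity $\Delta$, the high-SNR outage loss of a $\min(N,d)\times d$ Rayleigh channel at outage probability $d^2/K$. We first give a randomized polynomial-time design that loses at most $(1+o(1))\Delta$ on every channel and at every SNR, as $K/d^2\to\infty$. We then show that for $d\ge N$ there are channels on which every $d$-stream precoder is $(1-o(1))\Delta$ below capacity. Finally, unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no efficient algorithm always comes within $(1-\epsilon)\Delta$ of the best $d$-stream precoder. This holds for $d\le K^{1/2-\Omega(1)}$ whenever $N$ is fixed, whenever $d\le N$, and in further regimes of growing $N$.

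## I. Introduction

When many wireless users request the same content, the transmitter must shape one signal to suit all of them, and the weakest user sets the rate. Sidiropoulos, Davidson and Luo [2] showed that finding the best beamformer is NP-hard. For single-antenna users, semidefinite relaxation with Gaussian randomization loses a factor $O(K)$ in SNR, which is tight for that relaxation [3]. Rank two improves the factor to $O(\sqrt K)$ [6], and [5] analyzes Gaussian rounding to any rank. Without a rank limit the problem is convex and its value is the multicast capacity [4]. By the Barvinok–Pataki argument [7], rank $\sqrt{KN^2+1}$ already attains capacity.

Additional streams make decoding harder. Zhu, Prasad and Rangarajan [1] therefore studied the max-min rate of multi-antenna users under a rank limit $d$. Their alternating method for the continuous codebook reaches stationary points, with no bound on the distance to the optimum.

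This paper determines that trade-off and its computational limit, including the leading constant. Proposition 3 gives an algorithm with loss $(1+o(1))\Delta$. Proposition 4 shows that the rank limit itself can cost this much. Proposition 5, the main result, shows that efficient algorithms must lose this much even against the best precoder of the same rank. For example:

| Regime | $\Delta$ in nats, up to a factor $1+o(1)$ |
|---|---|
| $d\le N$ | $d+\ln(K/d^2)$ |
| $N\le d$, both fixed | $(\ln K)/(d-N+1)$ |
| $N$ fixed, $d\gg\ln K$ | $\sqrt{2N\ln(K/d^2)/d}$ |

The earlier inapproximability results that we know of concern constant factors. Karnin et al. [11] exclude an approximation scheme for real rank-one beamforming. Peregudin [12] finds sharp constant thresholds for power means of subspace volumes at fixed rank, and excludes every constant factor at and below a critical power.

Several tools are borrowed. Our relaxation is a variant of Nikolov's relaxation for subdeterminants [10]. Jain [8] obtained rank reduction with error $O(\sqrt{\ln(2+K/d^2)/d})$ for rank-one quadratic forms, using a matrix walk that freezes constraints as in Lovett and Meka [9]. We use the same freezing idea in a different walk, which gives the exact constant and handles log-determinants. The encoding of Label Cover as a subspace comes from [13], [14]. The tests that we place on this subspace, and the scale-invariant decoding that they require, are developed here.

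Section II defines the problem and $\Delta$. Section III gives the algorithms and Section IV the lower bounds. Section V evaluates special cases, and Section VI lists what remains open. Quoted results are called lemmas, and the propositions are proved in the appendices.

*Notation:* $(\cdot)^\dagger$ is the conjugate transpose, $\|\cdot\|$ the Euclidean or spectral norm, and $\|\cdot\|_F$ the Frobenius norm. For Hermitian matrices, $\langle A,B\rangle=\operatorname{Tr}(AB)$. Gaussian variables are circularly symmetric and complex.

## II. System Model and Problem Statement

The transmitter has $M$ antennas and knows the channels $H_k\in\mathbb C^{N\times M}$. Users with fewer antennas are padded with zero rows. With white unit-variance noise, a precoder $W$ gives user $k$ the rate
$$R_k(W)=\ln\det(I+H_kWW^\dagger H_k^\dagger).$$
The continuous-codebook problem of [1] is
$$\text{(P1)}\qquad \mathrm{OPT}_d=\max_{W\in\mathbb C^{M\times d},\ \|W\|_F^2\le P}\ \min_k R_k(W).$$
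The multicast capacity is $\mathrm{CAP}=\mathrm{OPT}_M$.

Put
$$n=\min(N,d),\quad m_j=d-j+1,\quad a=m_n,\quad \nu=\sum_{j=1}^n\frac1{m_j},\quad L=\ln\frac K{d^2},$$
and let $\varphi(x)=x-1+e^{-x}$ for $x\ge0$. Define $\Delta=\Delta_1+\Delta_2(L)$, where
$$\Delta_1=\Delta_1(n,d)=\sum_{j=1}^n\ln\frac d{m_j},\qquad \Delta_2(L)=\max\Big\{\sum_{j=1}^n x_j:\ x_j\ge0,\ \sum_{j=1}^n m_j\varphi(x_j)\le L\Big\}.$$
Let $G$ be $n\times d$ with i.i.d. $\mathcal{CN}(0,1/d)$ entries. Appendices B and D show that $\Delta$ is asymptotically the level that $-\ln\det(GG^\dagger)$ exceeds with probability $d^2/K$.

The function $\Delta_2$ is concave and vanishes at $0$, so $\Delta_2(cL)\le c\Delta_2(L)$ for $c\ge1$. We also have
$$\frac{n(n-1)}{2d}\le\Delta_1\le\frac{n^2}d,\tag{1}$$
$$n\varphi^{-1}\Big(\frac L{nd}\Big)\le\Delta_2\le n\varphi^{-1}\Big(\frac L{na}\Big)\le\frac La+n,\tag{2}$$
$$\max\Big\{\frac La,\sqrt{2L\nu}\Big\}\le\Delta_2\le\frac La+\sqrt{2L\nu}.\tag{3}$$
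Here (1) follows from $-\ln(1-t)\ge t$ and comparison with an integral. The other bounds follow from Jensen, Cauchy–Schwarz, and $\max\{y,\sqrt{2y}\}\le\varphi^{-1}(y)\le y+\min\{1,\sqrt{2y}\}$.

Unless stated otherwise, $o(\cdot)$ refers to $L\to\infty$, uniformly in the dimensions, with accuracy constants fixed. In this sense
$$\nu=o(\Delta).\tag{4}$$
For $\nu\le\sqrt L$ this follows from (3). Otherwise $n>d/2$ and $n\ge e^{\nu-1}$, so it follows from (1).

## III. Designing the Precoder

### A. Relaxation and Gaussian Rounding

For $d<N$ the capacity can exceed $\mathrm{OPT}_d$ without bound, so the rank limit cannot simply be dropped. Let $X_k=H_kQH_k^\dagger$ have eigenvalues $\lambda_1(X_k)\ge\lambda_2(X_k)\ge\cdots$. Consider
$$
\begin{aligned}
R^*=\max_{Q,\mu}\ &\min_k\sum_{j=1}^n\ln(1+\mu_{kj})\\
\text{s.t. }&Q\succeq0,\quad \operatorname{Tr}Q\le P,\quad \mu_{k1}\ge\dots\ge\mu_{kn}\ge0,\\
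&\sum_{i\le j}\lambda_i(X_k)\le\sum_{i\le j}\mu_{ki}\ \ (j<n),\qquad \operatorname{Tr}X_k=\sum_{i\le n}\mu_{ki}.
\end{aligned}\tag{5}
$$
This is a convex program. Its last line says that $\mu_k$, padded with zeros, majorizes the spectrum of $X_k$. Taking $Q=WW^\dagger$ shows that $R^*\ge\mathrm{OPT}_d$. For $d\ge N$, Schur concavity gives $R^*=\mathrm{CAP}$. From now on $Q$ is optimal for (5).

**Proposition 1.** *Let $W=Q^{1/2}G$, where $G\in\mathbb C^{M\times d}$ has i.i.d. $\mathcal{CN}(0,1/d)$ entries. Then $\|W\|_F^2\le P$ with probability at least $1/36$. For every $k$, $\Lambda>0$ and $0<\theta<1$,*
$$\Pr\Big[R_k(W)<R^*-\Delta_1-\Delta_2(\Lambda)-\frac\nu{1-\theta}\Big]\le e^{-\theta\Lambda}.$$

*Proof:* See Appendix B.

### B. Removing One Stream at a Time

A union bound in Proposition 1 gives $\ln K$ in place of $L$, which matters when $d$ is a power of $K$. Algorithm 1 instead allows about $d^2$ users to reach a loss limit and protects them afterwards. Its rejection step makes the covariance an exact martingale.

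---
**Algorithm 1.** Input: $Q$, the channels, and $0<\eta\le1/100$.

1. Set $V=Q^{1/2}$, $L'=L+\ln(10/\eta)$, $t=(1+4\eta)\sqrt{2NL'/d}$, and $z_k=0$ for all $k$. Call user $k$ *frozen* once $z_k\ge t$.
2. For $r=M,M-1,\dots,d+1$:
   - Abort if more than $\eta d^2$ users are frozen.
   - Put $C_k=(I+H_kVV^\dagger H_k^\dagger)^{-1/2}H_kV$.
   - Let $\mathcal L$ be the space of Hermitian $r\times r$ matrices orthogonal to $I$, to $V^\dagger V$, and to $C_k^\dagger C_k$ for each frozen $k$.
   - Draw a uniform unit vector $v\in\mathbb C^r$. Let $Y$ be the projection of $vv^\dagger$ onto $\mathcal L$, and let $w=\lambda_{\max}(Y)$. Accept with probability $w$, and otherwise redraw.
   - Add $\langle C_k^\dagger C_k,Y\rangle/w$ to each $z_k$. Replace $V$ by an $M\times(r-1)$ factor of $V(I-Y/w)V^\dagger$.
3. Output $W=V$, padded with zero columns if $M<d$.
---

**Proposition 2.** *Suppose that $d>(\ln K)^{20}$, $N\le\sqrt d$, and $L$ is large in terms of $\eta$. With probability at least $3/4$, Algorithm 1 outputs a feasible $W$ with $\min_kR_k(W)\ge\mathrm{CAP}-(1+10\eta)\Delta$.*

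The two roundings together cover all dimensions.

**Proposition 3.** *For every $\epsilon>0$ there are a constant $L_0$ and a randomized polynomial-time algorithm with the following property. On every instance with $L\ge L_0$, it returns with probability at least $2/3$ a feasible $W$ such that*
$$\min_kR_k(W)\ge R^*-(1+\epsilon)\Delta\ge\mathrm{OPT}_d-(1+\epsilon)\Delta .$$

*Proof:* Both propositions are proved in Appendix C.

## IV. Limits on Precoder Design

For an instance whose channels have $n$ rows, define
$$\mathrm{val}_d=\max_{W\in\mathbb C^{M\times d},\ \|W\|_F\le1}\ \min_k\det(H_kWW^\dagger H_k^\dagger).$$
With $\beta=1+\max_k\|H_k\|^2$ and $P\ge1$, expanding the determinant gives
$$\ln\mathrm{val}_d\le\mathrm{OPT}_d-n\ln P\le\ln(\mathrm{val}_d+\beta^n/P).\tag{6}$$
It therefore suffices to produce gaps in $\ln\mathrm{val}$. We draw users at random and use the following combination of Warren's sign-pattern bound [16] and the $\epsilon$-net theorem [15].

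**Lemma 1.** *For each $H$, let $F(H,W)$ be a real polynomial of degree at most $2n$ in the $D$ real coordinates of $W$. Fix a set of "good" values of $H$. Suppose that each $W$ in some family satisfies $\Pr[H\text{ good},\,F(H,W)\le0]\ge p$. Then $O(D\ln(16n)\,p^{-1}\ln(2/p))$ independent samples contain such an $H$ for every $W$ in the family, with probability at least $0.99$.*

### A. The Gap to Capacity

**Proposition 4.** *For every $\epsilon>0$ there is $L_0$ such that, whenever $N\le d$ and $L\ge L_0\ln\ln(16N)$, some $K$-user instance with $M=O(d/\epsilon^2)$ has*
$$\mathrm{CAP}-\mathrm{OPT}_d\ge(1-\epsilon)\Delta .$$

*Proof:* See Appendix D.

### B. The Approximation Threshold

**Proposition 5 (main result).** *Fix $\kappa,\epsilon>0$. Let $N=N(K)\le K$ and $d=d(K)\le K^{1/2-\kappa}$ be computable in time polynomial in $K$. Suppose that one of the following holds as $K\to\infty$:*

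- *(i) $\Delta_1=o(\Delta_2)$. This includes every fixed $N$, and more generally $n^3=o(d\ln K)$.*
- *(ii) $\Delta_2=o(\Delta_1)$ and $\Delta_1\to\infty$. This includes $n=\Omega(d)$ with $d/\ln K\to\infty$.*
- *(iii) $d\le N$.*

*Suppose that a randomized polynomial-time algorithm returns, with probability at least $2/3$ on every instance with these parameters, a feasible $W$ with $\min_kR_k(W)\ge\mathrm{OPT}_d-(1-\epsilon)\Delta$. Then $\mathrm{NP}\subseteq\mathrm{BPP}$.*

We reduce from Smooth Label Cover. An instance is a regular graph on a vertex set $\mathcal V$, with a map $\pi_{eu}:[J]\to[J']$ for each edge $e$ and endpoint $u$. A labeling $\sigma$ satisfies $e=uv$ if $\pi_{eu}(\sigma(u))=\pi_{ev}(\sigma(v))$.

**Lemma 2** ([13], as stated in [14, Sec. 2]). *For all $\zeta,\gamma>0$ there are constants $J,J'$, and a constant $t$ depending only on $\zeta$, for which the following cases are NP-hard to distinguish. YES: some labeling satisfies all edges. NO: every labeling satisfies less than a $\zeta$ fraction. This holds for instances in which:*

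- *every fibre of every $\pi_{eu}$ has at most $t$ elements;*
- *at each $u$, two distinct labels have the same image on at most a $\gamma$ fraction of the incident edges;*
- *any $\delta$ fraction of the vertices spans at least a $\delta^2/2$ fraction of the edges.*

Each vertex will carry a random channel that rewards precoders committed to one label. Fix a small $\epsilon$ and put
$$x_0=15/\epsilon,\qquad x_1=x_0+1,\qquad \tau=\min\{\epsilon e^{-2x_1}/4,\ (4e)^{-16/\epsilon}\}.$$
A matrix $W\in\mathbb C^{Jb\times d}$ with $b\times d$ blocks $W_1,\dots,W_J$ is *spread* if $\|W_i\|_F^2\le\tau\|W\|_F^2$ for all $i$.

Let $H=[H_1\cdots H_J]$ be random, with $n\times b$ blocks and $b\le d$. Given $g>0$, call $H$ *good* if $\det(H_iH_i^\dagger)\ge e^{-\epsilon g}$ for all $i$. Write $f(H,W)=\det(HWW^\dagger H^\dagger)$. We call $H$ a *test with gap $g$ and cost $\Lambda$* if, for every $W$ with $\|W\|_F^2=b$:

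- **T1.** $\Pr[H\text{ good},\ f(H,W)\le e^{\epsilon g}]\ge e^{-\Lambda}$.
- **T2.** If $W$ is spread, then $\Pr[H\text{ good},\ f(H,W)\le e^{-(1-\epsilon)g}]\ge e^{-\Lambda}$.

**Proposition 6.** *Fix $J$. Along any sequence of parameters meeting the stated conditions, each of the following is eventually a test.*

- *(A) Entries i.i.d. $\mathcal{CN}(0,1/d)$ and $b=d$, with gap $nx$ and cost $(1+o(1))nd\varphi(x)$. The conditions are $x\le x_1$, $n/d=o(x)$ and $nd\varphi(x)\to\infty$.*
- *(B) The same distribution with $n=1$, gap $x$ and cost $(1+\epsilon/4)dx$. The conditions are $x\ge x_0$ and $dx\to\infty$.*
- *(C) Independent uniform blocks with orthonormal rows, with gap $\Delta_1(n,d)$ and cost $\ln2$. The conditions are $\Delta_1(n,d)\to\infty$, and either $b=d$ or $b=n=d-1$.*

**Proposition 7.** *There are $\zeta,\gamma$, depending only on $\epsilon$, with the following property. From an instance of Lemma 2 and a test, one can sample a multicast instance with*
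$$O\big(|\mathcal V|^2d^2e^{\Lambda}(\Lambda+\ln(2|\mathcal V|))\ln(16n)\big)$$
*users and $M\le Jb|\mathcal V|$ such that, with probability at least $0.99$,*
$$\text{YES}\ \Rightarrow\ \mathrm{val}_b\ge b^{-n}e^{-\epsilon g},\qquad \text{NO}\ \Rightarrow\ \mathrm{val}_d\le b^{-n}e^{-(1-3\epsilon)g}.$$

*Proof:* Appendices E and F prove Propositions 6 and 7. Appendix G derives Proposition 5 from them.

## V. Examples

The following evaluations follow from the definition of $\Delta$ and (1)–(3).

*Case 1: $N$ and $d$ fixed.* The threshold is $(1+o(1))(\ln K)/(d-n+1)$, so only streams beyond the $N$th reduce its leading term. For $N=1$, $\mathrm{val}_d$ is the max-min SNR, and its best efficient approximation factor is $K^{1/d+o(1)}$.

*Case 2: $N$ fixed and $d\sim c\ln K$.* Here $\Delta\to N\varphi^{-1}(1/(cN))$. To stay within a fixed $\delta$ nats of capacity on all channels, the necessary and sufficient number of streams is
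$$(1+o(1))\,\frac{\ln K}{\delta-N+Ne^{-\delta/N}} .$$

*Case 3: $N$ fixed and $d\sim K^\theta$, $0<\theta<1/2$.* Here $\Delta\sim\sqrt{2N(1-2\theta)(\ln K)/d}$. Algorithm 1 improves the Gaussian guarantee by the factor $\sqrt{1-2\theta}$, and Proposition 5 shows that this factor is best possible.

*Case 4: large arrays.* For $d\le N$, $\Delta\sim d+L$. For $N\sim\alpha d$ with $0<\alpha<1$ and $d\gg L$, $\Delta\sim d\,(\alpha+(1-\alpha)\ln(1-\alpha))$.

## VI. Conclusions and Future Work

The quantity $\Delta$ governs both the worst-case cost of a rank limit and the approximability of (P1). The algorithmic bound holds for all $N$ and $d$ with $K/d^2\to\infty$.

The matching hardness result does not cover every regime. It omits $d=K^{1/2-o(1)}$. For growing $N<d$, it omits the ranges where $\Delta_1$ and $\Delta_2$ are comparable, or where $\Delta_1$ dominates but stays bounded. Our reduction is randomized, and our lower bounds use high SNR. Closing these ranges and finding the threshold at a prescribed SNR remain open.

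## Appendix A: Probabilistic Tools

**F1.** If $\mathbb EZ=0$ and $\mathbb EZ^4\le c(\mathbb EZ^2)^2$, then $\Pr[Z\le0]\ge1/(4c)$. Indeed, Hölder gives $\mathbb E|Z|\ge(\mathbb EZ^2/c)^{1/2}$, while $\mathbb E|Z|=2\mathbb EZ_-\le2(\mathbb EZ^2\Pr[Z\le0])^{1/2}$. A centered Hermitian form in Gaussians is a combination of independent centered exponentials, so it has $c=9$.

**F2.** Let $0\prec T\preceq I$ and $D(T)=\operatorname{Tr}(T-I-\ln T)$. An event of probability at least $1/40$ under $\mathcal{CN}(0,T)$ has probability at least $\frac1{80}e^{-D(T)-13\sqrt{D(T)}}$ under $\mathcal{CN}(0,I)$. Indeed, under the first law the log-likelihood ratio has mean $D(T)$ and variance $\operatorname{Tr}(I-T)^2\le2D(T)$. Now apply Chebyshev.

**F3** (Freedman [17]). Suppose adapted increments are at most $u$, have nonpositive conditional means, and have conditional second moments summing to at most $\sigma^2$. Then some partial sum reaches $t$ with probability at most $\exp(-t^2/(2\sigma^2+2ut))$.

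## Appendix B: Proof of Proposition 1

The power claim is F1.

Let $g_1,g_2,\dots\in\mathbb C^{1\times d}$ have i.i.d. $\mathcal{CN}(0,1/d)$ entries. Then $R_k(W)$ is distributed as $\ln\det(I_d+\sum_i\lambda_ig_i^\dagger g_i)$, where $\lambda$ is the spectrum of $X_k$. For $0<s<a$, the function
$$\lambda\mapsto\mathbb E\det\Big(I+\sum_i\lambda_ig_i^\dagger g_i\Big)^{-s}$$
is symmetric and convex. Replacing $\lambda$ by the majorizing vector $\mu=\mu_k$ can therefore only increase it.

Let $\ell_j$ be the squared distance from $g_j$ to the span of its predecessors. The variables $d\ell_j$ are independent and $\mathrm{Gamma}(m_j)$. The Gram determinant of $\{g_j:j\in S\}$ is at least $\prod_{j\in S}\ell_j$. Expansion in principal minors gives
$$\det\Big(I+\sum_{j\le n}\mu_jg_j^\dagger g_j\Big)\ge\prod_{j\le n}(1+\mu_j\ell_j).$$
The ratio $(1+\mu_j\ell_j)/(1+\mu_j)$ is a convex combination of $1$ and $\ell_j$, and $\mathbb E\ell_j^{-s}\ge1$. Hence
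$$\mathbb Ee^{s(R^*-R_k(W))}\le\prod_j\mathbb E\ell_j^{-s}.$$

Put $x_j(s)=-\ln(1-s/m_j)$ and $c_j(s)=\int_0^sx_j=sx_j(s)-m_j\varphi(x_j(s))$. The digamma bound $\psi(y)\ge\ln y-1/y$ gives
$$\ln\mathbb E\ell_j^{-s}=\int_0^s\big(\ln d-\psi(m_j-y)\big)dy\le s\ln\frac d{m_j}+c_j(s)+\frac s{m_j-s}.$$
Choose $s^*\in(0,a)$ with $\sum_jm_j\varphi(x_j(s^*))=\Lambda$, and let $s=\theta s^*$. By convexity, $\sum_jc_j(s)\le\theta\sum_jc_j(s^*)\le s\Delta_2(\Lambda)-\theta\Lambda$. Thus
$$\prod_j\mathbb E\ell_j^{-s}\le\exp\Big(s\Big[\Delta_1+\Delta_2(\Lambda)+\frac\nu{1-\theta}\Big]-\theta\Lambda\Big).\tag{7}$$
Markov's inequality completes the proof. ∎

## Appendix C: Proofs of Propositions 2 and 3

*One step of Algorithm 1.* Note that $d\to\infty$ with $L$. The matrix $I-Y/w$ is positive semidefinite and singular, so the factor exists. Power is preserved because $Y\perp V^\dagger V$. Also
$$\|Y\|_F^2=v^\dagger Yv\le w\le1 .$$
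For uniform $v$ and traceless Hermitian $Z$, we have $\mathbb Ev^\dagger Zv=0$ and $\mathbb E(v^\dagger Zv)^2=\|Z\|_F^2/(r(r+1))$. Therefore $\mathbb EY=0$ and
$$\mathbb Ew\ge\mathbb E\|Y\|_F^2=\frac{\dim\mathcal L}{r(r+1)}\ge1-2\eta .$$
The map $v\mapsto\|Y\|_F^2$ is 4-Lipschitz. Concentration on the sphere gives $\Pr[w<1-3\eta]\le2e^{-c\eta^2r}$ for an absolute $c>0$.

For Hermitian $A$ determined by the past, put $\xi(A)=\langle A,Y\rangle/w=v^\dagger Zv/w$, where $Z$ is the projection of $A$ onto $\mathcal L$. The accepted vector has density $w/\mathbb Ew\le2$. Under that law,
$$\mathbb E\xi=0,\qquad \mathbb E\xi^2\le(1+6\eta)\frac{\|A\|_F^2}{r^2},\qquad \Pr\big[|\xi|>\|A\|_Fr^{-0.9}\big]\le e^{-r^{0.09}}.\tag{8}$$
The first claim holds because the density cancels $1/w$. For the second, split according to whether $w\ge1-3\eta$, and on the rare event use $\langle Z,Y\rangle^2/w\le\|Z\|_F^2$. For the third, normalize $\|Z\|_F=1$ and let $g$ be a standard Gaussian vector. Jensen's inequality gives
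$$\mathbb Ee^{\pm rv^\dagger Zv/2}\le\mathbb Ee^{\pm g^\dagger Zg/2}\le e^{1/4}$$
for uniform $v$. Combine the resulting tail bound with the bound on $w$.

*First-order loss.* Stop all processes if the algorithm aborts. One step changes $R_k$ by $\ln\det(I-D)$, where $D=C_kYC_k^\dagger/w$ and $\|C_k\|\le1$. For an orthonormal basis $\{E_\alpha\}$ of Hermitian $N\times N$ matrices,
$$\operatorname{Tr}D=\xi(C_k^\dagger C_k),\qquad \|D\|_F^2=\sum_\alpha\xi(C_k^\dagger E_\alpha C_k)^2 .$$
The arguments of $\xi$ have Frobenius norms at most $\sqrt N$ and $1$, respectively. Since $\ln K<d^{0.05}$, (8) and a union bound show that with probability $1-o(1)$, all users and steps satisfy
$$|\operatorname{Tr}D|\le u:=\sqrt N\,d^{-0.9},\qquad \|D\|_F^2\le u':=N^2d^{-1.8}=o(1).\tag{9}$$

Apply F3 to $\min\{\operatorname{Tr}D,u\}$ with $\sigma^2=(1+6\eta)N/d$, using $\sum_{r>d}r^{-2}\le1/d$. We have $ut=o(\sigma^2)$ and $t^2/(2\sigma^2)\ge(1+\eta)L'$. So a user's truncated sum reaches $t$ with probability at most $e^{-L'}$. The expected number of such users is at most $\eta d^2/10$, and the algorithm aborts with probability at most $0.1+o(1)$. Frozen users have $\operatorname{Tr}D=0$, so under (9) every $z_k$ ends below $t+u$.

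*Second-order loss.* The conditional means of $\min\{\|D\|_F^2,u'\}$ sum to at most $q=(1+6\eta)N^2/d$, and the conditional variances to at most $u'q$. By F3, the sum exceeds $(1+\eta)q$ with probability at most $e^{-\eta^2d^{0.8}/4}=o(1/K)$.

Under (9), $\ln\det(I-D)\ge-\operatorname{Tr}D-(1+\eta)\|D\|_F^2/2$. Each user therefore loses at most $t+u+(1+9\eta)N^2/(2d)$. By (1) and (3) this is at most $(1+10\eta)\Delta$, which proves Proposition 2.

*Proof of Proposition 3.* Proposition 1 with $\Lambda=\ln(72K)/\theta$ gives, with probability at least $1/72$, a feasible precoder with loss at most $\Delta_1+\Delta_2(\Lambda)+o(\Delta)$. Here we used (4). There are three cases.

- If $d\le(\ln K)^{20}$, then $\Lambda=(1+o(1))L/\theta$. Take $\theta$ close to $1$.
- If $d>(\ln K)^{20}$ and $n>\sqrt d$, then $\Lambda=O(d^{0.05})$, and (1) and (3) give $\Delta_2(\Lambda)=o(\Delta_1)$. Use $a\ge d/2$ and $\nu\le2n/d$ when $n\le d/2$, and $\nu\le1+\ln d$ otherwise.
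- In the remaining case $n=N$, and Proposition 2 applies.

Keeping the best of a constant number of runs raises the success probability to $2/3$. It suffices to solve (5) to accuracy $o(\Delta)$. The rates are Lipschitz in the covariance and (8) holds for every current $V$, so rounding to polynomially many bits after each step preserves the guarantees. ∎

## Appendix D: Proof of Proposition 4

Let $J=\lceil64/\epsilon^2\rceil$, and let $H\in\mathbb C^{n\times Jd}$ have i.i.d. $\mathcal{CN}(0,1/d)$ entries. In this appendix, call $H$ good if $\det(HH^\dagger/J)\ge e^{-\epsilon\Delta}$.

Apply (7) with $Jd$ in place of $d$, $\theta=1/2$ and $\Lambda=4L$. Each of $\Delta_1$, $1/a$ and $\nu$ shrinks by a factor of at least $J$. By (3) and (4), the bracket in (7) is at most $8\Delta/\sqrt J\le\epsilon\Delta$. Hence $H$ is good with probability at least $1-e^{-2L}$.

Fix $W\in\mathbb C^{Jd\times d}$ with $\|W\|_F^2=d$, and let $\Sigma=W^\dagger W$. Then $f(H,W)$ is distributed as
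$$\det(G\Sigma G^\dagger)=\det(GG^\dagger)\det(U\Sigma U^\dagger),$$
where $G=(GG^\dagger)^{1/2}U$ is $n\times d$ with i.i.d. $\mathcal{CN}(0,1/d)$ entries. The matrix $U$ is uniform with orthonormal rows and is independent of $GG^\dagger$.

For the second factor, let $Z=\operatorname{Tr}U(\Sigma-I)U^\dagger$. It has mean zero and
$$\mathbb EZ^2=\frac{n(d-n)}{d(d^2-1)}\|\Sigma-I\|_F^2\qquad(d>1).$$
It is the conditional mean, given $U$, of the Gaussian form $\operatorname{Tr}G(\Sigma-I)G^\dagger$, which has variance $n\|\Sigma-I\|_F^2/d^2$. For $n\le d/2$ this gives $\mathbb EZ^4\le36(\mathbb EZ^2)^2$. For $d/2<n<d$, pass to the complementary rows, which changes $Z$ to $-Z$. For $n=d$, $Z=0$. By F1 and the AM–GM inequality, $\det(U\Sigma U^\dagger)\le1$ with probability at least $1/144$.

The first factor is $\prod_j\ell_j$, where $d\ell_j$ is the squared norm of a standard Gaussian vector in $\mathbb C^{m_j}$. Put $L_1=(1-\epsilon)L$ and let $(x_j)$ attain $\Delta_2(L_1)$. Change the covariance of the $j$th vector to $e^{-x_j}I$, so that $D(T)=L_1$. Under the new law, $\ell_j=e^{-x_j}(m_j/d)\omega_j$ with $\mathbb E\omega_j=1$. By F1, $\sum\ln\omega_j\le\sum(\omega_j-1)\le0$ with probability at least $1/36$. Then F2 and the preceding estimates give, for large $L$,
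$$\Pr\big[H\text{ good},\ f(H,W)\le e^{-(1-\epsilon)\Delta}\big]\ge e^{-(1-\epsilon/2)L}.$$

Lemma 1 needs $O(Jd^2\ln(16N)Le^{(1-\epsilon/2)L})\le K$ samples. Keep the good ones, and repeat users until there are $K$. The covariance $I/(Jd)$ shows that $\mathrm{val}_M\ge d^{-n}e^{-\epsilon\Delta}$, whereas $\mathrm{val}_d\le d^{-n}e^{-(1-\epsilon)\Delta}$. Apply (6) with large $P$ and rescale $\epsilon$. ∎

## Appendix E: Proof of Proposition 6

**Test A.** Let $W$ be spread and put $T=(I+\theta WW^\dagger)^{-1}$. If $\lambda_1,\dots,\lambda_d$ are the eigenvalues of $W^\dagger W$, concavity gives
$$\operatorname{Tr}W^\dagger TW=\sum_l\frac{\lambda_l}{1+\theta\lambda_l}\le\frac d{1+\theta}.$$
So some $\theta\in[0,e^x-1]$ makes this trace equal to $de^{-x}$.

The matrix $T$ minimizes the convex function $D(T')+\theta\operatorname{Tr}W^\dagger T'W$. Let $\Pi$ project onto the column space of $W$. The competitor $T'=I-(1-e^{-x})\Pi$ has the same trace term, so $D(T)\le d\varphi(x)$.

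Give the rows of $H$ covariance $T/d$, independently. Then $\mathbb E\|HW\|_F^2=ne^{-x}$. By F1 and AM–GM, $f(H,W)\le e^{-nx}$ with probability at least $1/36$.

We next show that $H$ is good with probability $1-o(1)$ under this law. Since $I-T\preceq\theta WW^\dagger$, the diagonal blocks of $T$ satisfy
$$\beta_i:=1-\operatorname{Tr}(T_{ii})/d\le\theta\tau\le\tfrac\epsilon4\min\{x,1\}.$$
Write $H_iH_i^\dagger=(1-\beta_i)I+D_i$. As $T_{ii}\preceq I$, we have $\mathbb E(\operatorname{Tr}D_i)^2\le n/d$ and $\mathbb E\|D_i\|_F^2\le n^2/d$. Bernstein's inequality on a $1/4$-net gives $\|D_i\|\le1/4$, except with probability $2\cdot9^{2n}e^{-cd}=o(1)$. In that event
$$\ln\det(H_iH_i^\dagger)\ge-\epsilon nx/2-2|\operatorname{Tr}D_i|-2\|D_i\|_F^2 .$$
The last two terms are $o(nx)$ in probability, because $ndx^2\to\infty$ and $n/d=o(x)$. A union bound over the $J$ blocks proves goodness.

Now F2, applied to all $n$ rows, gives T2. The same argument with $\theta=0$ does not use spreadness and gives T1.

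**Test B.** Write $h$ for the row $H$. We use the bound $\Pr[\mathrm{Gamma}(q)\le y]\le(ey/q)^q$ for integer $q$. A block has squared norm below $e^{-\epsilon x}$ with probability at most $e^{(1-\epsilon x)d}=o(1)$. Also $\Pr[\|hW\|^2\le2]\ge1/2$. This gives T1.

For T2, let $\Pi$ be as above. The rows $h'=h\Pi$ and $h''=h(I-\Pi)$ are independent. By Markov, $\|h'\|^2+\|h'W\|^2\le4$ with probability at least $1/2$. Shrinking a set by $e^{-x/2}$ in complex dimension at most $d$ multiplies its Gaussian measure by at least $e^{-dx}$. Hence
$$\Pr\big[\|h'\|^2+\|hW\|^2\le4e^{-x}\big]\ge e^{-dx}/2.\tag{10}$$

Put $\rho=16e^{-\epsilon x}$. The block $h_i''$ has covariance $(I-\Pi_{ii})/d$, and $\sum_i\operatorname{Tr}\Pi_{ii}\le d$. If $\operatorname{Tr}\Pi_{ii}\le d/2$, then at least $d/3$ eigenvalues of $I-\Pi_{ii}$ are at least $1/4$. For such a block,
$$\Pr[\|h_i''\|^2<\rho]\le(12e\rho)^{d/3}\le e^{-\epsilon xd/6}.$$

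At most one block has larger trace, and for that block $\Pi_{ii}$ still has an eigenvalue at most $1/2$. To see this, write $\Pi=BB^\dagger$, where $B$ has at most $d$ orthonormal columns. If $B_iB_i^\dagger\succ I/2$, then $B_i$ is square and $B_i^\dagger B_i\succ I/2$. This forces $\|W_i\|_F^2>\|W\|_F^2/2$, contradicting spreadness. So this block has $\|h_i''\|^2\ge\rho$ with probability at least $e^{-2d\rho}\ge e^{-d}$.

All blocks thus satisfy $\|h_i''\|^2\ge\rho$ with probability at least $e^{-d}-Je^{-\epsilon xd/6}\ge e^{-d}/2$. Together with the event in (10), this makes $h$ good and gives $\|hW\|^2\le e^{-(1-\epsilon)x}$. The joint probability is at least $e^{-d(x+1)}/4$, which proves T2.

**Test C.** Every $H$ is good. For an $n$-subset $S$ of the columns of $H$, let $k_i$ count its columns in block $i$. Let $H_S$ be the corresponding column submatrix of $H$, and $W_S$ the row submatrix of $W$.

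The minors $\det H_S$ are orthogonal in $L^2$, by invariance under column phases. The terms in the blockwise Laplace expansion of each minor are also orthogonal, by invariance under row phases within a block. A $k\times k$ minor of one block has second moment $1/\binom bk$. Therefore
$$\mathbb E|\det H_S|^2=\frac{n!}{\prod_ik_i!\binom b{k_i}}=\frac{n!}{b^n}\exp\sum_i\Delta_1(k_i,b).$$
With $g=\Delta_1(n,d)$, Cauchy–Binet gives
$$e^g\,\mathbb Ef(H,W)=\sum_S\omega(S)\exp\sum_i\Delta_1(k_i,b),\qquad \omega(S)=\frac{n!\,e^g}{b^n}\det(W_SW_S^\dagger).\tag{11}$$

For $z\ge1$, the sum $\sum_Sz^{k_i}\det(W_SW_S^\dagger)$ is the $n$th elementary symmetric function of the eigenvalues of $W^\dagger W+(z-1)W_i^\dagger W_i$. Since $n!\binom dn/d^n=e^{-g}$, Maclaurin's inequality yields
$$\sum_S\omega(S)z^{k_i}\le\big(1+(z-1)\|W_i\|_F^2/b\big)^n .$$
In particular, the total weight is at most $1$. If $W$ is spread, take $z=1/\tau$ and $\delta=\epsilon/16$. The sets with $k_i>\delta n$ then have weight at most $(2\tau^\delta)^n\le(2e)^{-n}$.

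By (1), $\sum_i\Delta_1(k_i,b)\le(n/b)\max_ik_i\le n$ and $n^2/b\le8g$. So (11) is at most $e^{\epsilon g/2}+J2^{-n}$, and Markov's inequality gives T2.

For general $W$, the exponent in (11) is at most $g$ when $b=d$, by superadditivity of $\Delta_1(\cdot,d)$. When $b=n=d-1$, it is at most $n=(1+o(1))g$. Hence $\mathbb Ef\le e^{o(g)}$, which gives T1. ∎

## Appendix F: Proof of Proposition 7

Choose $\zeta=\epsilon^2\tau^2/64$, which fixes $t$. Then choose $\gamma$ with $\gamma(16t^2/\tau)^2\le\epsilon^2/4$. Let $\mathcal S\subseteq\mathbb C^{\mathcal V\times[J]}$ be the solution space of
$$\sum_{i\in\pi_{eu}^{-1}(j)}w_{u,i}=\sum_{i\in\pi_{ev}^{-1}(j)}w_{v,i}\qquad(e=uv,\ j\in[J']).\tag{12}$$
The indicator of a satisfying labeling lies in $\mathcal S$. If $\mathcal S=0$ the answer is NO, so assume otherwise.

*Decoding.* We claim that in the NO case, for any matrix-valued solution of (12), less than an $\epsilon$ fraction of the $w_u=(w_{u,i})_i$ fail to be spread.

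Suppose otherwise, and call those vertices heavy. For heavy $u$ put $s_u=\sqrt\tau\|w_u\|_F>0$ and
$$A_u=\{i:\|w_{u,i}\|_F\ge s_u/2\},\qquad A_u'=\{i:\|w_{u,i}\|_F\ge s_u/(4t)\}.$$
Then $1\le|A_u|\le4/\tau$ and $|A_u'|\le16t^2/\tau$. By the last two properties in Lemma 2, at least an $\epsilon^2/4$ fraction of the edges join heavy vertices $u,v$ and have maps that are injective on $A_u'$ and $A_v'$.

Take such an edge, and name its ends so that $s_u\ge s_v$. Choose $i$ with $\|w_{u,i}\|_F>s_u$ and let $j=\pi_{eu}(i)$. The other labels in this fibre lie outside $A_u'$, so the left side of (12) has norm above $3s_u/4\ge3s_v/4$. On the right side, the labels outside $A_v'$ contribute at most $s_v/4$, and at most one label lies in $A_v'$. That label must exist and belong to $A_v$.

Drawing each heavy vertex's label uniformly from $A_u$ therefore satisfies, in expectation, at least a fraction $(\epsilon^2/4)(\tau/4)^2=\zeta$ of the edges. This contradiction proves the claim.

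*The users.* Parametrize $\mathcal S$ as $y\mapsto(B_uy)_u$, normalized so that the average of $\|B_uy\|^2$ over $u$ equals $\|y\|^2$. To sample a user, draw $u$ uniformly and draw $H$ from the test. If $H$ is good, keep the channel $H(B_u\otimes I_b)$.

In the YES case, let $y$ represent a satisfying labeling $\sigma$. Then $W=y\otimes I_b$ has $\|W\|_F^2=b$, and each user sees the single block $H_{\sigma(u)}$. Goodness gives the YES bound.

In the NO case, fix any $d$-column $W$ with $\|W\|_F^2=b$. The matrices $W_u=(B_u\otimes I_b)W$ solve (12), and the numbers $p_u=\|W_u\|_F^2/b$ have average $1$.

- If some $p_u\le e^{-g/n}$, apply T1 at that vertex.
- Otherwise every $p_u>1-g/n$. By the claim and averaging, some spread $W_u$ has $p_u\le1+2\epsilon g/n$. Apply T2 at that vertex.

Since $f$ scales as $p_u^n$, in both cases a sample is good and has determinant at most $e^{-(1-3\epsilon)g}$ with probability at least $e^{-\Lambda}/|\mathcal V|$. Lemma 1, with $D\le2J|\mathcal V|d^2$, gives the NO bound for all $W$ at once. ∎

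## Appendix G: Proof of Proposition 5

*Products.* Let $\mathcal A=\{A_k\}$ be an instance with $n-1$ rows and $\mathcal B=\{h_l\}$ an instance with one row. Let $\mathcal A\times\mathcal B$ have all the block-diagonal channels $\mathrm{diag}(A_k,h_l)$. With $c_n=\max_{0\le p\le1}p^{n-1}(1-p)$,
$$c_n\,\mathrm{val}_{n-1}(\mathcal A)\,\mathrm{val}_a(\mathcal B)\le\mathrm{val}_d(\mathcal A\times\mathcal B)\le c_n\,\mathrm{val}_d(\mathcal A)\,\mathrm{val}_a(\mathcal B).\tag{13}$$
Block-diagonal precoders give the lower bound. For the upper bound, split the rows of $W$ into $W'$ and $W''$, with $\|W'\|_F^2=p$. Choose $k$ with $f(A_k,W')\le p^{n-1}\mathrm{val}_d(\mathcal A)$. If this determinant vanishes, we are done. Otherwise let $\Pi$ be the rank-$a$ projection onto the complement of the row space of $A_kW'$. User $(k,l)$ has determinant $f(A_k,W')\|h_lW''\Pi\|^2$, and some $l$ makes the second factor at most $(1-p)\mathrm{val}_a(\mathcal B)$.

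*Choice of test.* Given a Label Cover instance of size $s$, take $K=s^{\lceil10/(\epsilon\kappa)\rceil}$ and $L_1=(1-\epsilon)L$. Then $e^{\epsilon L/2}\ge s^{10}$. Each construction below has total cost at most $(1-\epsilon/2)L+O(1)$. By Proposition 7 it therefore uses at most $d^2e^L=K$ users for large $s$. A test with gap $g$ separates $\ln\mathrm{val}$ in the YES and NO cases by $(1-4\epsilon)g$.

1. Suppose $L_1\ge x_0na$. Use Test B with $a$ streams and $x=L_1/a$. If $n>1$, take the product with the single channel $I_{n-1}$, for which $\mathrm{val}_{n-1}=\mathrm{val}_d$. By (13) the separation is $(1-4\epsilon)L_1/a$. By (1) and (2), $\Delta\le L/a+2n\le(1+\epsilon)L/a$.

2. Suppose $L_1<x_0na$ and (i) holds. Put $x=\varphi^{-1}(L_1/(nd))\le x_1$. Here $d\to\infty$ and $\Delta_2=O(n)$, so (1) gives $n=o(d)$. Then (2) and the concavity of $\varphi^{-1}$ give $\Delta\le(1+o(1))nx/(1-\epsilon)$. Also $(n-1)/d\le2\Delta_1/n=o(x)$ and $d^2x^2\ge2L_1$, so $n/d=o(x)$. Use Test A.

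3. Suppose $L_1<x_0na$ and (ii) holds. Use Test C with $b=d$. Its gap is $\Delta_1\sim\Delta$.

4. Suppose $L_1<x_0na$ and (iii) holds. Then $n=d\to\infty$, $a=1$ and $\Delta\sim d+L$. Obtain $\mathcal A$ from Test C with $d-1$ rows and $b=d-1$. Obtain $\mathcal B$ from Test B with one stream and $x=L_1$. By (13), their product has separation $(1-4\epsilon)(d-o(d)+L_1)$.

In every case the separation is $(1-O(\epsilon))\Delta$, with probability at least $0.98$. Repeat users and add zero rows to reach exactly $K$ users with $N$ antennas.

We have $\Delta\ge1/K$, and the logarithms of the YES and NO bounds are polynomially bounded in $K$. With probability $1-o(1)$ the channel norms are polynomially bounded too. By (6), rounding the channels and choosing $P$, both with polynomially many bits, turns the separation into a gap of $(1-O(\epsilon))\Delta$ in $\mathrm{OPT}_d$.

Take $\epsilon$ in this construction to be a sufficiently small multiple of the $\epsilon$ in the statement. Evaluating the precoder returned by the assumed algorithm, with repetition, then distinguishes YES from NO with bounded error. ∎
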